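\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\val}{val}
\begin{document}
\title{Havel's problem and the Bordeaux conjecture\\ for independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bordeaux conjecture states that planar graphs with no $5$-cycles and no intersecting triangles are $3$-colourable.
We prove its consequence for independent sets: such a graph with $n$ vertices has an independent set of size at least $n/3$,
and it has a larger one unless its triangles cover all the vertices. We also show that a planar graph has an independent set
of size at least $n/3$ whenever its triangles are pairwise at distance at least $6$. Previously, this was known only for the very
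large distance that comes from the solution of Havel's problem. Both results follow from a bound on odd cycle transversals in terms of
the odd faces of disjoint subgraphs.
\end{abstract}

Which planar graphs have an independent set containing a third of their vertices?
The triangle-free ones do, since they are $3$-colourable by Gr\"otzsch's theorem~\cite{grotzsch}, and this case is well understood.
Steinberg and Tovey~\cite{st} found the exact bound $(n+1)/3$ for graphs with $n$ vertices. Dvo\v{r}\'ak and Mnich~\cite{dm} showed
that deciding whether this bound can be exceeded by a given amount is fixed-parameter tractable.
Dvo\v{r}\'ak and Venters~\cite{dv} proved that long tubes formed by Thomas-Walls graphs are the only reason for the independence number to be close to $n/3$.

Much less is known once triangles are allowed, as the corresponding colouring problems are hard.
Havel~\cite{havel} asked whether a planar graph is $3$-colourable provided that its triangles are far apart.
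Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt} proved that it is, but the distance they need is usually estimated at $10^{100}$,
while the known counterexamples~\cite{am} have triangles at distance three.
Borodin and Raspaud~\cite{br} proposed the \emph{Bordeaux conjecture}: if there are no $5$-cycles, then it suffices that the triangles are pairwise vertex-disjoint.
This is known for triangles at distance at least two~\cite{bg}, and Liu, Li and Yu~\cite{lly1,lly2} proved two versions for improper colourings.
The stronger form in which the triangles are only required to be edge-disjoint is false, as is Steinberg's conjecture~\cite{chkls}.
The best lower bound that we know of on the independence number of the graphs from the Bordeaux conjecture is $9n/34$.
It is due to Kelly, Kolichala, McFarland and Su~\cite{kkms}, and it holds in a larger class.

In this paper, we obtain the bound $n/3$ in both settings without finding a colouring.
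We write $|G|$ for the number of vertices of a graph $G$ and $\alpha(G)$ for its independence number.
Our first result applies to all planar graphs.

\begin{theorem}\label{thm-count}
Let $G$ be a planar graph with $t$ triangles and $p$ cycles of length five. Then $G$ has an induced bipartite subgraph with at least $\frac{4|G|-2t-p}{5}$ vertices,
and such a subgraph can be found in polynomial time. In particular,
$$\alpha(G)\ge \frac{4|G|-2t-p}{10}.$$
\end{theorem}

For $p=0$ and $t\le |G|/3$, the bound is best possible up to an additive constant.
It settles the independent set version of the Bordeaux conjecture, and describes the extremal and nearly extremal graphs.

\begin{corollary}\label{cor-bordeaux}
Let $G$ be a planar graph without $5$-cycles whose triangles are pairwise vertex-disjoint, and let $s$ be the number of vertices of $G$ contained in no triangle. Then
$$s/5\le 3\alpha(G)-|G|\le 2s.$$
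Hence $\alpha(G)\ge |G|/3$, with equality if and only if every vertex belongs to a triangle.
\end{corollary}
\begin{proof}
The graph has $t=(|G|-s)/3$ triangles, so Theorem~\ref{thm-count} gives $\alpha(G)\ge (2|G|-t)/5=(5|G|+s)/15$. On the other hand, $\alpha(G)\le t+s$.
\end{proof}

Thus, in this class, triangles play the role that Thomas-Walls tubes play in~\cite{dv}: if $\alpha(G)\le (|G|+a)/3$, then they cover all but at most $5a$ vertices.
The same computation shows that the excess over $|G|/3$ can be approximated.

\begin{corollary}
There is a polynomial-time algorithm that, given a planar graph $G$ without $5$-cycles and without intersecting triangles,
returns an independent set $I$ with $3|I|-|G|\ge (3\alpha(G)-|G|)/10$.
\end{corollary}

Neither assumption of Corollary~\ref{cor-bordeaux} can be omitted. The graph $K_4$ has no $5$-cycles, and a graph built from Havel's quasi-edges has
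$16$ vertices, pairwise disjoint triangles, and independence number $5$ (see Section~\ref{sec-count}).
Our second result is that $5$-cycles can be allowed at the price of a small distance between the triangles.

\begin{theorem}\label{thm-havel}
If any two triangles of a planar graph $G$ are at distance at least $6$, then $\alpha(G)\ge |G|/3$.
\end{theorem}

Hence, the least distance that works in the independent set version of Havel's problem is between $2$ and $6$.
The method also gives the following two bounds.

\begin{theorem}\label{thm-other}
Let $G$ be a planar graph with $t$ triangles.
\begin{itemize}
\item[\textup{(a)}] If $|G|\ge 4$, then $\alpha(G)\ge (2|G|-t+2)/6$.
\item[\textup{(b)}] If no triangle shares an edge with another triangle or with a $5$-cycle, then $\alpha(G)\ge 3|G|/11$.
\end{itemize}
\end{theorem}

Part (a) is the bound of Steinberg and Tovey when $t=0$, and it is attained by infinitely many graphs with $t=4$.
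Part (b) concerns exactly the class for which the bound $9|G|/34$ was proved in~\cite{kkms}.
For the smaller class of planar graphs without $4$-cycles and $5$-cycles, it also follows from the $(11:3)$-colourings of Dvo\v{r}\'ak and Hu~\cite{dh}.

All these results are derived from one statement. For a plane graph $H$, let $\odd(H)$ be the number of its faces of odd length.
When $H$ is a subgraph of a plane graph, we mean the faces of $H$ itself in the inherited drawing.

\begin{theorem}\label{thm-odd}
For every plane graph $G$, there exist a set $X\subseteq V(G)$ and pairwise vertex-disjoint connected induced subgraphs $H_1$, \ldots, $H_m$ of $G$ \textup{(}$m\ge 0$\textup{)}, each of
minimum degree at least two, such that $G-X$ is bipartite and
$$2|X|\le \sum_{i=1}^m \odd(H_i).$$
The set $X$ can be found in polynomial time.
\end{theorem}

Theorem~\ref{thm-odd} combines two known tools. One is the translation of odd cycle transversals to $T$-joins in the vertex-face incidence graph.
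This is due to Fiorini, Hardy, Reed and Vetta~\cite{fhrv}, following Hadlock's treatment of the edge version~\cite{hadlock}; see also~\cite{kss}.
The other is a min-max theorem of Frank, Seb\H{o} and Tardos~\cite{fst}. Faria, Klein and Stehl\'{\i}k~\cite{fks} previously used the duality between
$T$-joins and $T$-cuts to find large independent sets in fullerenes.

Let us be clear about what we do not prove. We obtain neither $3$-colourings nor fractional $3$-colourings, so the Bordeaux conjecture itself remains open.
We do not determine the optimal distance in Theorem~\ref{thm-havel}. We also do not know whether $3/11$ can be replaced by $1/3$ in Theorem~\ref{thm-other}(b).

Section~\ref{sec-prelim} collects the facts we need about faces and $T$-joins, and Section~\ref{sec-odd} contains the proof of Theorem~\ref{thm-odd}.
Theorems~\ref{thm-count} and~\ref{thm-other} are derived in Section~\ref{sec-count}, together with the examples mentioned above.
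Theorem~\ref{thm-havel} takes more work, and we prove it in Section~\ref{sec-havel}.

\section{Preliminary results}\label{sec-prelim}

All graphs are finite and simple. The \emph{length} $|f|$ of a face $f$ is the number of edges on its boundary, where an edge with $f$ on both sides is counted twice.
A \emph{$k$-face} is a face of length $k$. In a connected plane graph $H$, each face is bounded by one closed walk, and Euler's formula reads
\begin{equation}\label{eq-euler}
\sum_f (|f|-2)=2|H|-4.
\end{equation}
In general, the boundary of a face consists of facial walks of the components incident with it, one for each such component.
Every facial walk of a component appears in the boundary of exactly one face. A face of odd length has a boundary walk of odd length,
which gives the first part of the following observation. For the second part, note that deleting a vertex of degree at most one changes no face length, except that it may shorten one face by two.

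\begin{observation}\label{obs-comp}
If $H$ is a plane graph with components $H_1$, \ldots, $H_m$, then $\odd(H)\le\sum_{i}\odd(H_i)$.
Deleting a vertex of degree at most one does not change $\odd(H)$.
\end{observation}

If there are no vertices of degree one, then a facial walk never traverses an edge twice in succession. A repeated vertex would then split it into two closed walks of length at least three.
Hence, we have the following.

\begin{observation}\label{obs-short}
Let $H$ be a connected plane graph of minimum degree at least two. Every face of $H$ has length at least three, and every face of length at most five is bounded by a cycle.
Unless $H$ is a cycle, no cycle bounds two faces.
\end{observation}

Let $B$ be a connected graph and let $T\subseteq V(B)$ have even size. A \emph{$T$-join} is a set $J\subseteq E(B)$ such that the vertices incident with an odd number of edges of $J$
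are exactly those of $T$. If $S\subseteq V(B)$ and $|S\cap T|$ is odd, then every $T$-join contains an edge with exactly one end in $S$.
A smallest $T$-join can be found in polynomial time~\cite{ej}.
For $U\subseteq V(B)$, let $q_T(U)$ be the number of components of $B-U$ that contain an odd number of vertices of $T$.

\begin{theorem}[Frank, Seb\H{o} and Tardos~\cite{fst}]\label{thm-fst}
Let $B$ be a connected bipartite graph with parts $V$ and $F$, and let $T\subseteq V\cup F$ have even size.
The minimum size of a $T$-join in $B$ is equal to the maximum of $\sum_{j} q_T(U_j)$ over all partitions $\{U_1,\ldots,U_r\}$ of $V$.
\end{theorem}

\section{Odd faces of subgraphs}\label{sec-odd}

\begin{proof}[Proof of Theorem~\ref{thm-odd}]
We can treat each component separately, so assume that $G$ is connected. Let $B$ be the bipartite graph whose parts are $V(G)$ and the set of faces of $G$, in which each vertex is
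adjacent to the faces incident with it. The graph $B$ is connected. Let $T$ be the set of faces of odd length. The face lengths sum to $2|E(G)|$, so $|T|$ is even.

Let $J$ be a smallest $T$-join in $B$, and let $X$ be the set of vertices of $G$ incident with an edge of $J$.
Each vertex of $X$ is incident with an even number of edges of $J$, and thus $2|X|\le |J|$.

Consider an odd cycle $C$ of $G$, and let $S$ consist of the vertices and faces of $G$ in the open disk bounded by $C$.
The lengths of the faces in $S$ sum to $|C|$ plus twice the number of edges inside $C$, and so $|S\cap T|$ is odd.
Hence, some edge of $J$ has exactly one end in $S$. Its other end is a vertex of $C$, and this vertex belongs to $X$. Therefore, $G-X$ is bipartite.

Next, we claim that
\begin{equation}\label{eq-q}
q_T(U)=\odd(G[U])\qquad\text{for every non-empty $U\subseteq V(G)$.}
\end{equation}
Every face of $G$ and every vertex of $G-U$ is contained in a face of $G[U]$, and adjacent vertices of $B-U$ are contained in the same one.
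Conversely, two faces of $G$ contained in the same face $R$ of $G[U]$ are joined by a curve in $R$ that avoids $V(G)$ and crosses the edges of $G$ finitely many times.
Each crossed edge has an end outside $U$, and this end is incident with the faces on both sides of the edge. So the two faces are in the same component of $B-U$.
Thus, the components of $B-U$ correspond to the faces of $G[U]$. Finally, the lengths of the faces of $G$ contained in $R$ sum to $|R|$ plus twice the number of edges drawn in $R$.
Hence, $R$ contains an odd number of elements of $T$ if and only if $|R|$ is odd. This proves~(\ref{eq-q}).

By Theorem~\ref{thm-fst} and~(\ref{eq-q}), there is a partition $\{U_1,\ldots,U_r\}$ of $V(G)$ such that $|J|=\sum_j\odd(G[U_j])$.
In each graph $G[U_j]$, repeatedly delete vertices of degree at most one, and let $H_1$, \ldots, $H_m$ be all the components that remain.
By Observation~\ref{obs-comp}, we have $2|X|\le|J|\le\sum_i\odd(H_i)$.
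\end{proof}

\section{Graphs with few short odd cycles}\label{sec-count}

In this section, $X$ and $H_1$, \ldots, $H_m$ are obtained by applying Theorem~\ref{thm-odd} to a plane drawing of $G$. Note that $\alpha(G)\ge (|G|-|X|)/2$.
Let $t(H)$ and $p(H)$ denote the numbers of triangles and $5$-cycles in a graph $H$.

\begin{proof}[Proof of Theorem~\ref{thm-count}]
We claim that each $H\in\{H_1,\ldots,H_m\}$ satisfies
$$5\odd(H)\le 2|H|+4t(H)+2p(H).$$
This is clear if $H$ is a cycle; a triangle gives equality. Otherwise, by Observation~\ref{obs-short}, $H$ has at most $t(H)$ faces of length three and at most $p(H)$ faces of length five.
These contribute $1$ and $3$, respectively, to the sum in~(\ref{eq-euler}). Every other odd face contributes at least $5$, and the contributions of the even faces are positive.
Hence $5\odd(H)-4t(H)-2p(H)\le 2|H|-4$, and the claim follows.

Summing over the disjoint subgraphs $H_i$, we get $10|X|\le 2|G|+4t+2p$. Thus $G-X$ has at least $(4|G|-2t-p)/5$ vertices.
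\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-other}]
(a) As in the previous proof, $3\odd(H_i)\le 2|H_i|+2t(H_i)-4$ unless $H_i$ is a triangle, in which case $3\odd(H_i)=2|H_i|+2t(H_i)-2$.
Since $|G|\ge 4$, it follows that $3\sum_i\odd(H_i)\le 2|G|+2t-4$; this includes the cases that $m=0$ and that the only subgraph is a triangle.
Hence $|X|\le (|G|+t-2)/3$, as required.

(b) It suffices to show that $11\odd(H)\le 10|H|$ for each $H\in\{H_1,\ldots,H_m\}$, as then $|X|\le 5|G|/11$. We can assume that $H$ is not a triangle.
Give each even face $f$ of $H$ charge $5(|f|-2)$, and each odd face charge $5(|f|-2)-11$. By~(\ref{eq-euler}), the total charge is $10|H|-20-11\odd(H)$.
Let each $3$-face take $2$ units of charge across each of its edges, so that its charge becomes $0$.

A $4$-cycle sharing an edge with a triangle gives rise to a triangle or a $5$-cycle sharing an edge with it. Hence, by Observation~\ref{obs-short} and the assumption, only faces of length at least six lose charge.
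Such a face $f$ keeps at least $3|f|-10$ if $|f|$ is even, and at least $3|f|-21$ if $|f|$ is odd. The charge of the $4$-faces and $5$-faces is positive.
So all the final charges are non-negative, and $11\odd(H)\le 10|H|-20$.
\end{proof}

We finish the section with the examples. Let $T'_k$ consist of $4$-cycles $a_ib_ic_id_i$ for $1\le i\le k$, where $a_{i+1}=b_i$, and of the edges $d_ic_{i+1}$ for $1\le i<k$, which we call \emph{links}.
This is the reduced Thomas-Walls graph of~\cite{dv}; it is planar and triangle-free, and it has $3k+1$ vertices.
The graph $T_k=T'_k+\{a_1c_1,b_kd_k\}$ is planar and has four triangles.

We have $\alpha(T_k)\le k$ by induction, starting with $T_1=K_4$. Indeed, an independent set of $T_k$ contains at most one vertex of the triangle $b_kc_kd_k$, and none if it contains both $b_{k-1}$ and $d_{k-1}$.
In either case, it becomes an independent set of $T_{k-1}$ after removing at most one vertex. Thus, the graphs $T_k$ attain the bound of Theorem~\ref{thm-other}(a).

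It follows that $\alpha(T'_k)\le k+2$. Subdivide each link of $T'_k$ twice. Every odd cycle of $T'_k$ contains a link, so the resulting graph has no triangles and no $5$-cycles.
It has $5k-1$ vertices, and since each double subdivision increases the independence number by at most one, its independence number is at most $2k+1$.
Adding $t$ disjoint triangles gives a planar graph $G$ without $5$-cycles with $\alpha(G)\le (2|G|-t+7)/5$. This shows that Theorem~\ref{thm-count} is tight up to an additive constant when $p=0$ and $t\le |G|/3$.

Finally, a \emph{quasi-edge} between $u$ and $v$ consists of two disjoint triangles $abx$ and $cdy$ on new vertices and the edges $xy$, $ua$, $uc$, $vb$ and $vd$.
An independent set contains at most two of the six new vertices, and at most one if it contains both $u$ and $v$. Replacing two disjoint edges of $K_4$ by quasi-edges therefore
gives a planar graph with $16$ vertices, four pairwise disjoint triangles, and independence number $5$.

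\section{Distant triangles}\label{sec-havel}

We now prove Theorem~\ref{thm-havel}. In the presence of $5$-faces, the count from the previous section loses a constant for each triangle.
If there is a nearby face whose length is not five, then this face makes up for the loss. Otherwise, we destroy the triangle by deleting a few vertices, and the large face created in this way pays for the deletion.
The difficulty is that we have no control over the subgraphs $H_i$, and so we have to show that these gains survive in any family of subgraphs.

Throughout the section, $G$ is a counterexample to Theorem~\ref{thm-havel} with the fewest vertices, drawn in the plane.
Thus $\alpha(G)<|G|/3$, while $\alpha(G')\ge |G'|/3$ for every proper induced subgraph $G'$ of $G$.
If $I$ is a non-empty independent set, then $\alpha(G)\ge |I|+(|G|-|N[I]|)/3$, and so
\begin{equation}\label{eq-nbhd}
|N[I]|>3|I|.
\end{equation}
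In particular, $G$ has minimum degree at least three. The argument for the next lemma is taken from Zhou~\cite{zhou}.

\begin{lemma}\label{lemma-cut}
The graph $G$ is $2$-connected, and each of its triangles bounds a face.
\end{lemma}
\begin{proof}
Otherwise, there is a clique $K$ with $0\le |K|\le 3$ such that $G-K$ has components $A_1$, \ldots, $A_r$ with $r\ge 2$.
Let $K_i$ be the set of vertices $v\in K$ such that $\alpha(G[V(A_i)\cup\{v\}])=\alpha(A_i)$. Since $K_i$ is a clique, $\alpha(G[V(A_i)\cup K_i])=\alpha(A_i)$,
and by minimality $3\alpha(A_i)\ge |A_i|+|K_i|$. If the sets $K_i$ cover $K$, then $3\alpha(G)\ge 3\sum_i\alpha(A_i)\ge |G|$.
Otherwise, some $v\in K$ can be added to a maximum independent set of each $A_i$, and $\alpha(G)\ge 1+(|G|-|K|)/3\ge |G|/3$. Both cases are contradictory.
\end{proof}

Hence, every face is bounded by a cycle and the faces around each vertex are distinct. As the minimum degree is at least three, two distinct faces never share two consecutive edges.
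We identify each triangle with the face it bounds. The \emph{neighbours} of a triangle are the three distinct faces that share an edge with it.
Distances between faces are distances in $G$ between their vertex sets.

\begin{lemma}\label{lemma-net}
Let $abc$ be a triangle whose vertices have degree three and whose neighbours are $5$-faces. Let $u$, $v$ and $w$ be the vertices outside the triangle adjacent to $a$, $b$ and $c$, respectively.
Then $u$, $v$ and $w$ are distinct and pairwise non-adjacent, and one of them has degree at least four.
\end{lemma}
\begin{proof}
They are distinct, since no two triangles intersect. If, say, $uv\in E(G)$, then $a$ or $b$ can be added to any independent set of $G-\{a,b,c\}$, and so $\alpha(G)\ge |G|/3$.
Hence, $I=\{u,v,w\}$ is independent. Let the neighbours of the triangle be $auxvb$, $bvywc$ and $cwzua$. If $u$, $v$ and $w$ all have degree three, then $N[I]\subseteq I\cup\{a,b,c,x,y,z\}$, contrary to~(\ref{eq-nbhd}).
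\end{proof}

We say that a triangle $\Delta$ is \emph{supported} if it has a neighbour of length at least six, or if there is a $4$-face at distance at most one from $\Delta$.
In that case, we choose one such face as the \emph{support} of $\Delta$, and we let $Y_\Delta=\emptyset$.
If $\Delta$ is not supported, then its neighbours are $5$-faces, and all faces other than $\Delta$ at distance at most one from $\Delta$ have length at least five.
We then define $Y_\Delta$ as follows.
\begin{itemize}
\item[(A)] If $\Delta$ has a vertex of degree at least four, then $Y_\Delta$ consists of one such vertex.
\item[(B)] Otherwise, by Lemma~\ref{lemma-net}, a vertex $a_\Delta$ of $\Delta$ is adjacent to a vertex of degree at least four, and we let $Y_\Delta=N[a_\Delta]$. This set has four vertices.
\end{itemize}
Let $z_A$ and $z_B$ be the numbers of unsupported triangles of the two kinds, and let $Y$ be the union of the pairwise disjoint sets $Y_\Delta$. Thus $|Y|=z_A+4z_B$.

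Each face $f$ contributes $|f|-2$ to Euler's formula, and we divide this amount among the nearby triangles.
Let $f$ be a face of length at least four, and let $\Delta$ be a triangle at distance $\rho$ from $f$. Define
$$s(f,\Delta)=\begin{cases}\min(|f|-2,\;5-2\rho)&\text{if $\rho\le 2$,}\\ 0&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{lemma-share}
Every face $f$ of length at least four satisfies $\sum_\Delta s(f,\Delta)\le |f|-2$.
\end{lemma}
\begin{proof}
Let $\Delta_1$, \ldots, $\Delta_j$ be the triangles at distances $\rho_1,\ldots,\rho_j\le 2$ from $f$. We can assume that $j\ge 2$.
Let $v_i$ be a vertex of $f$ at distance $\rho_i$ from $\Delta_i$. For $i\neq i'$, the distance between $v_i$ and $v_{i'}$ is at least $6-\rho_i-\rho_{i'}>0$.
Summing the lengths of the $j$ paths into which these vertices divide the boundary of $f$, we get $|f|\ge\sum_i(6-2\rho_i)\ge 2+\sum_i(5-2\rho_i)$.
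\end{proof}

Apply Theorem~\ref{thm-odd} to $G-Y$, obtaining a set $X$ and subgraphs $H_1$, \ldots, $H_m$, and let $H$ be the union of these subgraphs.
We call the faces of $H$ \emph{regions}; each face of $G$ is contained in one region. For a region $R$, let $k(R)$ be the number of its boundary walks of odd length, and let $\ell(R)$ be the number of those of length three.
Define
$$c(R)=\sum_{f\subseteq R}(|f|-2)-2|Y\cap R|\qquad\text{and}\qquad \val(R)=c(R)-3k(R),$$
where the sum is over the faces of $G$ contained in $R$. By~(\ref{eq-euler}),
\begin{equation}\label{eq-total}
\sum_R\val(R)=2|G|-4-2|Y|-3\sum_{i=1}^m\odd(H_i).
\end{equation}
A region with many odd boundary walks might seem to have small value. However, such a region has many holes, and so $c(R)$ is large as well.

\begin{lemma}\label{lemma-region}
For every region $R$, the number $\val(R)$ is even and
$$7\val(R)\ge 4c(R)-6\ell(R)-12.$$
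\end{lemma}
\begin{proof}
Suppose that $R$ has $h$ boundary walks of total length $L$, and that it contains $n_0$ vertices, $n_1$ edges and $n_2$ faces of $G$.
The lengths of these faces sum to $L+2n_1$. Since $R$ is a sphere with $h$ holes, Euler's formula gives $n_0-n_1+n_2=2-h$. Therefore,
$$\val(R)=L+2h-4+2(n_0-|Y\cap R|)-3k(R).$$
This number is even, as $L$ and $k(R)$ have the same parity. Moreover, $n_0\ge |Y\cap R|$. To the quantity $L+2h-3k(R)$, each even walk contributes a positive amount, each walk of length three contributes $2$,
and each longer odd walk contributes at least $4$. Hence
$$\val(R)\ge 4k(R)-2\ell(R)-4.$$
Add three times this inequality to four times the equality $\val(R)=c(R)-3k(R)$.
\end{proof}

A triangle of $G$ is \emph{intact} if it is a region. An intact triangle has value $-2$, and it is supported, since it is disjoint from $Y$.
For a region $R$, let $j(R)$ be the number of intact triangles whose support is contained in $R$.
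Each non-empty set $Y_\Delta$ induces a connected subgraph disjoint from $H$. So $Y_\Delta$ lies in a single region, together with all the faces incident with it.
Let $z(R)$ be the number of non-empty sets $Y_\Delta$ contained in $R$.

\begin{lemma}\label{lemma-value}
Every region $R$ that is not an intact triangle satisfies
$$\val(R)\ge 4z(R)+2j(R).$$
\end{lemma}
\begin{proof}
If $R$ is a $4$-face of $G$, then $\val(R)=2$ and $z(R)=0$. Moreover, $j(R)\le 1$, since two triangles at distance at most one from a $4$-face would be at distance at most four from each other.
So assume that $R$ is not a $4$-face of $G$.

For a triangle $\Delta$, let $S(\Delta)$ be the sum of $s(f,\Delta)$ over the faces $f\subseteq R$ of length at least four, increased by $1$ if $\Delta\subseteq R$, and decreased by $2|Y_\Delta\cap R|$.
By Lemma~\ref{lemma-share}, we have $c(R)\ge\sum_\Delta S(\Delta)$. Clearly, $S(\Delta)\ge 0$ unless $Y_\Delta$ is a non-empty set contained in $R$.
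We need better bounds in three situations.

\smallskip
\emph{If $Y_\Delta$ is non-empty and contained in $R$, then $S(\Delta)\ge 8$.}
In case (A), the vertex of $Y_\Delta$ is incident with $\Delta$ and at least three other faces, each of length at least five. Hence $S(\Delta)\ge 1+3\cdot 3-2=8$.
In case (B), use the notation from the proof of Lemma~\ref{lemma-net}, with $a=a_\Delta$. The region $R$ contains $\Delta$, its three neighbours, and at least two faces that are incident with $u$ but not with the edge $au$.
Neither of the latter faces is the neighbour $bvywc$, since $u$ is not adjacent to $v$ and thus $u\neq y$.
So we have five distinct faces of length at least five at distance at most one from $\Delta$, and $S(\Delta)\ge 1+5\cdot 3-8=8$.

\smallskip
\emph{If $\Delta$ is intact and its support $f$ is contained in $R$, then $S(\Delta)\ge 4$.}
If $f$ is a neighbour of length at least six, then $s(f,\Delta)\ge 4$. Otherwise, $f$ is a $4$-face with $s(f,\Delta)=2$.
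As $R\neq f$, some edge of $f$ does not belong to $H$. Since the subgraphs $H_i$ are induced, at least two edges of $f$ do not belong to $H$.
The faces $g_1$ and $g_2$ on the other sides of two such edges are contained in $R$, and they are at distance at most two from $\Delta$.
They are not triangles, because $\Delta$ is not contained in $R$ and all other triangles are too far away.
If $g_1\neq g_2$, then $S(\Delta)\ge 2+1+1$. If $g_1=g_2$, then the two edges are not consecutive, so $g_1$ is incident with all the vertices of $f$. Then $s(g_1,\Delta)\ge 2$, and again $S(\Delta)\ge 4$.

\smallskip
\emph{If $\Delta$ forms a boundary walk of $R$, then $S(\Delta)\ge 6$.}
All three edges of $\Delta$ belong to $H$, so $\Delta$ is intact by Lemma~\ref{lemma-cut}. As $R\neq\Delta$, the three neighbours of $\Delta$ are contained in $R$, and each of them contributes at least $2$.

\smallskip
A triangle in the first situation is in neither of the other two. A triangle in both the second and the third one has $S(\Delta)\ge 6\ge 4+2$. Consequently,
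$$c(R)\ge 8z(R)+4j(R)+2\ell(R).$$
By Lemma~\ref{lemma-region}, we get $7\val(R)\ge 28z(R)+14j(R)-12$, and thus $\val(R)>4z(R)+2j(R)-2$. Since $\val(R)$ is even, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-havel}]
Each intact triangle has value $-2$, and it is counted in $j(R)$ for exactly one region $R$, which is not a triangle.
Hence, Lemma~\ref{lemma-value} implies that $\sum_R\val(R)\ge 4(z_A+z_B)$. By~(\ref{eq-total}) and the choice of $X$,
$$6|X|\le 3\sum_{i=1}^m\odd(H_i)\le 2(|G|-|Y|)-4(z_A+z_B)-4.$$
The graph $G-Y-X$ is bipartite, and so
$$\alpha(G-Y)\ge\frac{|G|-|Y|-|X|}{2}\ge\frac{|G|-|Y|+z_A+z_B+1}{3}=\frac{|G|+1}{3}-z_B.$$
The $z_B$ vertices $a_\Delta$ are pairwise non-adjacent, and all vertices adjacent to them belong to $Y$.
Adding them to a maximum independent set of $G-Y$ gives $\alpha(G)\ge (|G|+1)/3$. This contradicts the choice of $G$.
\end{proof}

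\end{document}
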